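# Optimal quantum tomography in Uhlmann fidelity: exact limits and bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest average Uhlmann fidelity that any measurement and any estimator can achieve on $n$ copies of a state drawn from the Hilbert–Schmidt measure, or from any other induced measure. The result is exact for every dimension and every $n$. We complement it with closed-form upper and lower bounds whose infidelities agree up to a universal constant. For arbitrary distributions, we also sharpen the fidelity bound of Kueng and Ferrie so that it always determines the optimal infidelity within a factor of two.

## I. Introduction

A tomographic protocol measures copies of an unknown state $\rho$ on $\mathbb C^d$, $d\ge2$, and returns an estimate $\sigma$. Its quality is usually judged by the Uhlmann fidelity
$$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2 .$$
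Once the data have been summarized in a posterior distribution $\mu$, the best possible performance is
$$F_*(\mu)=\max_\sigma\ \mathbb E_{\rho\sim\mu}[F(\rho,\sigma)].$$
Write $\hat\rho=\mathbb E_\rho[\rho]$ and
$$B_d(x)=\frac1d\Big(1+\sqrt{(d-1)(dx-1)}\Big),\qquad \frac1d\le x\le1 .$$
The main theorem of Kueng and Ferrie [1], which rests on the super-fidelity [2], states that
$$F_*\le B_d(x_{\rm KF}),\qquad x_{\rm KF}=\operatorname{Tr}\hat\rho^2+\Big(\mathbb E_\rho\sqrt{1-\operatorname{Tr}\rho^2}\Big)^2. \tag{1}$$

As a benchmark, (1) has two limitations. For $d>2$, it can underestimate the optimal infidelity by a factor proportional to $d$. It also takes the data as given, and so does not say what a better measurement could have achieved. An absolute benchmark requires solving
$$F_{\rm opt}=\sup_{M,\ \sigma(\cdot)}\ \mathbb E_\rho\int \operatorname{Tr}\big(M(\mathrm dx)\,\rho^{\otimes n}\big)\,F(\rho,\sigma(x)), \tag{2}$$
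where $\rho$ follows the prior and $M$ ranges over all POVMs on $n$ copies. This includes all adaptive and all collective measurements.

## II. Summary of results

Work following [1] has concentrated on the root fidelity $\sqrt F$ and a fixed posterior. Afham, Kueng and Ferrie [3] gave a semidefinite program, fixed-point algorithms and upper bounds for that problem. Recent convergence rates appear in [4]. These works do not optimize the measurement.

Problem (2) has been solved for Haar-random pure states [5] and for qubits with isotropic priors [6, 7]. In both cases the fidelity is, for fixed spectra, an affine function of the squared overlaps between the eigenvectors of $\rho$ and $\sigma$. This fails for mixed states with $d\ge3$. There, the literature we know provides asymptotic theory [8] and sample complexities up to constants [9]. Our main result, Theorem 2, solves (2) exactly in this non-affine regime.

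### A. General measures on mixed states

The number $x_{\rm KF}$ is the mean super-fidelity of two independent samples $\rho,\rho'$ from $\mu$. We first show that it can be replaced by their mean fidelity,
$$x_{\rm pair}=\mathbb E_{\rho,\rho'}[F(\rho,\rho')].$$

**Theorem 1.** *For every dimension and every distribution,*
$$F_*\le B_d(x_{\rm pair})\le B_d(x_{\rm KF}).$$

Two quantities that need no double average are
$$x_{\rm mean}=\mathbb E_\rho[F(\rho,\hat\rho)],\qquad x_{\rm root}=\operatorname{Tr}\big[(\mathbb E_\rho\sqrt\rho)^2\big].$$
Like $x_{\rm KF}$, the second can be updated online.

**Corollary 1.** *Each $x\in\{x_{\rm pair},x_{\rm mean},x_{\rm root}\}$ obeys*
$$x\le F_*\le B_d(x)\le\sqrt x\le\frac{1+x}{2}. \tag{3}$$
*In particular, the Bayesian mean has at most twice the optimal infidelity. In all three cases, $B_d$ is the smallest function for which the upper bound holds.*

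The quantities $x_{\rm pair}$ and $x_{\rm mean}$ are modelled on the product and average bounds of [3] for the root fidelity. For the present problem, the product bound gives $F_*\le(\mathbb E\sqrt{F(\rho,\rho')})^{1/2}$. By (3), Theorem 1 is always at least as tight.

### B. The exact optimum for induced measures

Let $X$ be a $d\times r$ matrix of independent standard complex Gaussians. The law of $\rho=XX^\dagger/\operatorname{Tr}XX^\dagger$ is the *induced measure* with parameter $r$ [10]. The case $r=1$ gives Haar-random pure states, and $r=d$ gives the Hilbert–Schmidt measure. Both are used as priors in [1]. Put
$$m=\min(d,r),\qquad N=n+dr .$$

Schur–Weyl duality [11] gives $\rho^{\otimes n}=\bigoplus_\lambda\pi_\lambda(\rho)\otimes I_{f_\lambda}$. Here $\lambda$ runs over the partitions of $n$ with at most $d$ rows. The irreducible polynomial representation $\pi_\lambda$ has dimension $\dim_d\lambda$, multiplicity $f_\lambda$ and unit highest-weight vector $v_\lambda$.

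For $\lambda$ with at most $m$ rows, let $L_\lambda$ be the random $d\times m$ matrix with the following independent entries:

- Entries above the diagonal vanish.
- Entries below the diagonal are standard complex Gaussians.
- The $i$-th diagonal entry is the square root of a Gamma variable of unit scale and shape $a_i=\lambda_i+r-i+1$.

**Theorem 2.** *For all $d\ge2$, $r\ge1$ and $n\ge0$, the optimum (2) for the induced measure is*
$$F_{\rm opt}=\frac1N\sum_\lambda P(\lambda)\ \max_{s}\ \mathbb E\,\big\|\operatorname{diag}(\sqrt s)\,L_\lambda\big\|_1^2,\qquad P(\lambda)=\frac{\dim_d\lambda\ \dim_r\lambda}{\binom{n+dr-1}{n}}. \tag{4}$$
*The sum runs over partitions of $n$ with at most $m$ rows, and $s$ over probability vectors in $\mathbb R^d$. The optimum is attained by the POVM*
$$M(\lambda,\mathrm dU)=\dim_d\lambda\ \ \pi_\lambda(U)|v_\lambda\rangle\langle v_\lambda|\pi_\lambda(U)^\dagger\otimes I_{f_\lambda}\ \mathrm dU, \tag{5}$$
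*with $\mathrm dU$ the Haar measure, followed by the estimate $U\operatorname{diag}(s^\lambda)U^\dagger$. Here $s^\lambda$ is a maximizer in (4).*

The search over all measurements on a $d^n$-dimensional space therefore reduces to a concave maximization in $d-1$ real variables for each $\lambda$. The POVM (5) is due to Keyl [12], and its large-deviation optimality among covariant protocols is treated in [13].

The proof reduces (2) to an eigenvalue problem and solves it by a Gaussian correlation inequality of Barthe and Cordero-Erausquin [14]. It also covers unknown rank and the root fidelity.

**Corollary 2.** *For every $\gamma>0$ and every mixture of induced measures, the POVM (5) with its Bayes estimator maximizes the average of $F^\gamma$.*

Combining Theorems 1 and 2 gives a benchmark in closed form.

**Theorem 3.** *For every induced measure and every $n\ge0$,*
$$\frac{d(d-1)\,r}{2(2r+d-1)(N+1)}\ \le\ 1-F_{\rm opt}\ \le\ \frac{m(4d-2m-1)}{4N}. \tag{6}$$

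The left side is at least $m(d-1)/(6(N+1))$ and the right side is at most $md/N$. For the Hilbert–Schmidt prior, every protocol therefore has average fidelity at most
$$1-\frac{d(d-1)}{6(n+d^2+1)} .$$
The order of magnitude agrees with the known sample complexity [9]. The bound (1) does not detect this order.

**Corollary 3.** *For an induced prior, every posterior produced by (5) satisfies $B_d(x_{\rm KF})\ge1-2d/N$.*

On these posteriors, with $r=d$, the bound (1) certifies an infidelity of at most $2d/N$. Theorem 1 certifies one of order $d^2/N$, which is the correct order.

## III. Worked examples

**Pure states.** For $r=1$, the matrix $L_\lambda$ is a column and the expectation in (4) equals $(n+1)s_1+s_2+\dots+s_d$. Hence $F_{\rm opt}=(n+1)/(n+d)$, as in [5].

**Qubits.** Let $d=2\le r$, and write
$$c_i=\mathbb E[(L_\lambda)_{ii}]=\Gamma(a_i+\tfrac12)/\Gamma(a_i).$$
A $2\times2$ matrix obeys $\|Y\|_1^2=\|Y\|_2^2+2|\det Y|$, so
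$$F_{\rm opt}=\frac12+\frac1{2N}\sum_\lambda P(\lambda)\sqrt{(\lambda_1-\lambda_2)^2+4c_1^2c_2^2}.$$
For $r=2$ and $n=1$, this equals $\frac12+\frac12\sqrt{(1/5)^2+(3\pi/16)^2}$. The Bloch-vector formula of [7] gives the same value for the uniform measure on the ball.

**Two commuting states.** Let $d$ be even and let $Z$ be a traceless Hermitian matrix with $Z^2=I$. Take $\rho=(I\pm\delta Z)/d$ with equal probabilities. Then $x_{\rm KF}=1-\delta^2/d$ and $x_{\rm pair}=1-\delta^2/2$. To leading order in $\delta$, the bound (1) certifies an infidelity of $\delta^2/(2d)$. Theorem 1 certifies $\delta^2/4$, which the estimate $I/d$ attains to this order.

## IV. Proofs

### A. A detailed proof of Theorem 1

For a $d\times d$ matrix $C$ with $\|C\|_2=1$, define
$$\Phi(C)=\big(CC^\dagger-I/d\big)\oplus\sqrt2\,\Lambda^2C,$$
where $\Lambda^2C$ is the second exterior power. We use the real Hilbert–Schmidt inner product.

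Let $CC^\dagger=\rho$ and $C'C'^\dagger=\rho'$, and let $y_i$ be the singular values of $C^\dagger C'$. As in [2], expand
$$F(\rho,\rho')=\Big(\sum_iy_i\Big)^2=\sum_iy_i^2+2\sum_{i<j}y_iy_j .$$
Since $\|\Lambda^2(C^\dagger C')\|_1=\sum_{i<j}y_iy_j$, we have
$$\langle\Phi(C),\Phi(C')\rangle=\sum_iy_i^2-\frac1d+2\operatorname{Re}\operatorname{Tr}\Lambda^2(C^\dagger C')\le F(\rho,\rho')-\frac1d. \tag{7}$$
Equality holds if $C^\dagger C'\ge0$. In particular, $\|\Phi(C)\|^2=1-1/d$.

Fix a state $\sigma$. By polar decomposition, choose $C_\rho$ measurably with $C_\rho C_\rho^\dagger=\rho$ and $C_\rho^\dagger\sqrt\sigma\ge0$. Then
$$\mathbb E_\rho[F(\rho,\sigma)]-\frac1d=\big\langle\mathbb E_\rho\Phi(C_\rho),\Phi(\sqrt\sigma)\big\rangle\le\sqrt{1-\tfrac1d}\ \big\|\mathbb E_\rho\Phi(C_\rho)\big\| .$$
Averaging (7) over independent $\rho,\rho'$ gives $\|\mathbb E_\rho\Phi(C_\rho)\|^2\le x_{\rm pair}-1/d$. Hence $F_*\le B_d(x_{\rm pair})$.

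The super-fidelity inequality [2] reads
$$F(\rho,\rho')\le\operatorname{Tr}\rho\rho'+\sqrt{1-\operatorname{Tr}\rho^2}\sqrt{1-\operatorname{Tr}\rho'^2}.$$
It averages to $x_{\rm pair}\le x_{\rm KF}$, and $B_d$ is increasing. ∎

### B. A detailed derivation of Theorem 2

A smooth real function $u$ on $\mathbb C^q$ is *plurisubharmonic* (psh) if its complex Hessian $(\partial_j\bar\partial_lu)_{jl}$ is positive semidefinite. A continuous function is psh if it is subharmonic on every complex line. Positive powers of norms are psh, as are sums of squared moduli of holomorphic polynomials. The property is preserved by averaging and by complex affine substitutions.

For a standard complex Gaussian vector $z$ and a smooth $g$ whose derivatives grow at most polynomially, integration by parts gives
$$\mathbb E[\partial_jg]=\mathbb E[\bar z_jg],\qquad \mathbb E[\bar\partial_jg]=\mathbb E[z_jg]. \tag{8}$$

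The first lemma is contained in the proof of [14, Theorem 1]. We include their semigroup argument in the form we need.

**Lemma 1.** *Let $u$ be a smooth psh function whose derivatives grow at most polynomially, and suppose $u(e^{i\theta}z)=u(z)$ for all real $\theta$. Let $h$ be a real psh polynomial in $z,\bar z$. Then*
$$\mathbb E\sum_j\bar\partial_ju\ \partial_jh\ge0 .$$

*Proof.* Replacing $h(z)$ by $h(e^{i\theta}z)$ does not change the expectation. By averaging over $\theta$, we may assume that $h$ is also phase invariant. Put
$$h_t(z)=\mathbb E_{z'}\,h\big(e^{-t/2}z+\sqrt{1-e^{-t}}\,z'\big),$$
with $z'$ an independent standard complex Gaussian vector. This is again a phase-invariant psh polynomial.

Phase invariance means $\sum_lz_l\partial_lh_t=\sum_l\bar z_l\bar\partial_lh_t$. The Ornstein–Uhlenbeck equation therefore becomes
$$\frac{\mathrm d}{\mathrm dt}h_t=\sum_l\Big(\partial_l\bar\partial_l-\tfrac12z_l\partial_l-\tfrac12\bar z_l\bar\partial_l\Big)h_t=\sum_l(\partial_l-\bar z_l)\bar\partial_lh_t .$$
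The last operator commutes with $\partial_j$. For $\beta(t)=\mathbb E\sum_j\bar\partial_ju\,\partial_jh_t$, equation (8) gives
$$\beta'(t)=-\,\mathbb E\sum_{j,l}(\partial_l\bar\partial_ju)(\partial_j\bar\partial_lh_t)\le0,$$
because the sum is the trace of a product of two positive semidefinite matrices. As $t\to\infty$, the polynomial $h_t$ converges coefficientwise to a constant. Hence $\beta(t)\to0$ and $\beta(0)\ge0$. ∎

The next lemma is the central step.

**Lemma 2.** *Let $\Psi$ be a continuous psh function of polynomial growth on $d\times r$ matrices, with $\Psi(UYV)=\Psi(Y)$ for all unitaries $U,V$. Let $\sigma=\operatorname{diag}(s)$ with $s_1\ge\dots\ge s_d\ge0$. Then, for every $\lambda$, the operator*
$$A=\mathbb E_X\big[\Psi(\sqrt\sigma X)\,\pi_\lambda(XX^\dagger)\big]$$
*satisfies $\langle v|A|v\rangle\le\langle v_\lambda|A|v_\lambda\rangle$ for all unit vectors $v$.*

*Proof.* The claimed inequality is preserved under limits. By dominated convergence, we may assume $s_1>\dots>s_d>0$. We may likewise replace $\Psi(Y)$ by its Gaussian smoothing $\mathbb E_{X'}\Psi(Y+\varepsilon X')$. This keeps the hypotheses and makes $\Psi$ smooth, with derivatives of polynomial growth.

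Write $u(X)=\Psi(\sqrt\sigma X)$ and $\pi=\pi_\lambda(XX^\dagger)$. Let $E_{ij}$ represent the matrix unit $e_{ij}$ in the Lie algebra. Thus $E_{ij}^\dagger=E_{ji}$, and the $E_{ij}$ with $i<j$ are the raising operators.

*Step 1: a commutator identity.* With $\partial_{ia}=\partial/\partial X_{ia}$, define for $i\ne j$
$$D_{ij}=\sum_aX_{ja}\partial_{ia},\qquad \bar D_{ij}=\sum_a\bar X_{ja}\bar\partial_{ia}.$$
These are the derivatives in $t$ and $\bar t$ along $X\mapsto(I+te_{ij})X$. Consequently,
$$D_{ij}\pi=E_{ij}\pi,\qquad \bar D_{ji}\pi=\pi E_{ij}.$$

The function $\Psi$ is invariant under the unitaries generated by $te_{ij}-\bar te_{ji}$, so $D_{ij}\Psi=\bar D_{ji}\Psi$. The chain rule multiplies these two derivatives by $\sqrt{s_i/s_j}$ and $\sqrt{s_j/s_i}$, respectively. Hence
$$D_{ij}u=\frac{s_i}{s_j}\,\bar D_{ji}u .$$

By (8), both $\mathbb E[D_{ij}g]$ and $\mathbb E[\bar D_{ji}g]$ equal $\mathbb E[\sum_a\bar X_{ia}X_{ja}\,g]$. Taking $g=u\pi$ yields
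$$[A,E_{ij}]=\frac{s_i-s_j}{s_j}\ \mathbb E\big[(\bar D_{ji}u)\,\pi\big].$$

Fix a vector $v$ and an index $1\le k<d$, and put $h(X)=\langle v|\pi|v\rangle$. Since $D_{ji}h=\langle v|E_{ji}\pi|v\rangle$, we obtain
$$\sum_{i\le k<j}\frac{s_is_j}{s_i-s_j}\,\langle v|E_{ji}[A,E_{ij}]|v\rangle=\mathbb E[J],\qquad J=\sum_{i\le k<j}s_i\,(\bar D_{ji}u)(D_{ji}h). \tag{9}$$

*Step 2: the right side of (9) is nonnegative.* Realize $\pi_\lambda$ inside $(\mathbb C^d)^{\otimes n}$. Then $h(X)=\|v^\dagger X^{\otimes n}\|^2$, so $h$ is a psh polynomial.

Split $X$ into its first $k$ rows $X_1$ and its remaining rows $X_2$, and split $\sigma=\sigma_1\oplus\sigma_2$ accordingly. With the $r\times r$ matrix $G=X_1^\dagger\sigma_1X_1\ge0$,
$$J=\sum_{j>k}\sum_{a,b}G_{ab}\ \bar\partial_{ja}u\ \partial_{jb}h .$$

Condition on $X_1$. The functions $u$ and $h$ are invariant under $X\mapsto XV$ for unitary $V$. So is $J$, because $D_{ji}$ and $\bar D_{ji}$ differentiate left multiplications. The law of $X_2$ is also invariant. When computing $\mathbb E[J\mid X_1]$, we may therefore replace $X_1$ by $X_1V$ and assume that $G$ is diagonal. Then
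$$J=\sum_aG_{aa}\sum_{j>k}\bar\partial_{ja}u\ \partial_{ja}h. \tag{10}$$

The function $u$ depends only on the spectrum of
$$X^\dagger\sigma X=G+X_2^\dagger\sigma_2X_2 .$$
Because $G$ is diagonal, multiplying one column of $X_2$ by a phase conjugates this matrix by a diagonal unitary. Thus $u$ is phase invariant in each column of $X_2$ separately.

Apply Lemma 1 to column $a$ of $X_2$, with all other entries fixed. It shows that the $a$-th term of (10) has nonnegative expectation. Hence $\mathbb E[J]\ge0$.

*Step 3: the top eigenspace.* Let $\alpha$ be the largest eigenvalue of $A$, with eigenspace $\mathcal E$. For $v\in\mathcal E$,
$$\langle v|E_{ji}[A,E_{ij}]|v\rangle=\langle E_{ij}v|(A-\alpha)|E_{ij}v\rangle\le0 .$$
The coefficients in (9) are positive and the sum is nonnegative. Every term must therefore vanish, which means $E_{ij}v\in\mathcal E$ whenever $i\le k<j$.

Since $k$ is arbitrary, $\mathcal E$ is invariant under all raising operators. Sufficiently long products of raising operators vanish, so $\mathcal E$ contains a nonzero vector annihilated by all of them. By irreducibility, this vector is a multiple of $v_\lambda$. ∎

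*Proof of Theorem 2.* We begin with the standard reduction for covariant estimation problems [15]. Define
$$R_\lambda(\sigma)=\mathbb E_\rho\big[F(\rho,\sigma)\,\pi_\lambda(\rho)\big],\qquad \alpha_\lambda=\max_\sigma\|R_\lambda(\sigma)\|_\infty .$$
For every $\sigma$, the operator $\mathbb E_\rho[F(\rho,\sigma)\rho^{\otimes n}]$ is at most $\bigoplus_\lambda\alpha_\lambda I\otimes I_{f_\lambda}$. A POVM integrates to the identity, so
$$F_{\rm opt}\le\sum_\lambda f_\lambda\,\dim_d\lambda\ \alpha_\lambda. \tag{11}$$

The trace of $XX^\dagger$ is Gamma distributed with shape $dr$ and is independent of $\rho$. Writing $(a)_k=a(a+1)\cdots(a+k-1)$, homogeneity gives
$$R_\lambda(\sigma)=\frac{\mathbb E_X\big[\|\sqrt\sigma X\|_1^2\ \pi_\lambda(XX^\dagger)\big]}{(dr)_{n+1}}. \tag{12}$$
Moreover, $R_\lambda(U\sigma U^\dagger)=\pi_\lambda(U)R_\lambda(\sigma)\pi_\lambda(U)^\dagger$. In computing $\alpha_\lambda$, we may thus take $\sigma$ diagonal and nonincreasing. Lemma 2 with $\Psi=\|\cdot\|_1^2$ yields
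$$\alpha_\lambda=\max_s\ \langle v_\lambda|R_\lambda(\operatorname{diag}s)|v_\lambda\rangle. \tag{13}$$
Unordered $s$ may be included in this maximum, since no such matrix element exceeds $\alpha_\lambda$.

By Schur's lemma, (5) is a POVM. By covariance, it attains (11) when followed by the estimate $U\operatorname{diag}(s^\lambda)U^\dagger$, with $s^\lambda$ a maximizer in (13).

It remains to evaluate (13). Gram–Schmidt orthogonalization of the rows of $X$ gives the Bartlett decomposition $XX^\dagger=LL^\dagger$, where $L$ is distributed as $L_\emptyset$. Pad $L$ with zero columns if $r<d$. Since $L^\dagger$ is upper triangular,
$$\langle v_\lambda|\pi_\lambda(LL^\dagger)|v_\lambda\rangle=\|\pi_\lambda(L^\dagger)v_\lambda\|^2=\prod_iL_{ii}^{2\lambda_i}.$$
This vanishes if $\lambda$ has more than $m$ rows. Otherwise, it raises the Gamma shapes by $\lambda_i$:
$$\mathbb E\Big[g(L)\prod_iL_{ii}^{2\lambda_i}\Big]=[r]_\lambda\ \mathbb E[g(L_\lambda)],\qquad [r]_\lambda=\prod_i(r-i+1)_{\lambda_i}. \tag{14}$$
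Therefore
$$\alpha_\lambda=\frac{[r]_\lambda}{(dr)_{n+1}}\ \max_s\ \mathbb E\|\operatorname{diag}(\sqrt s)L_\lambda\|_1^2 .$$
The hook-content formula states that $f_\lambda[r]_\lambda=n!\,\dim_r\lambda$. Together with $(dr)_{n+1}=N\,n!\binom{n+dr-1}{n}$, this turns (11) into (4). ∎

### C. A detailed proof of Theorem 3

Put $W=L_\lambda L_\lambda^\dagger$ and $\tau=\operatorname{Tr}W$, and let $\mu_\lambda$ be the law of $W/\tau$. By (14) and homogeneity, the measurement (5) returns $\lambda$ with probability $P(\lambda)$. Its posterior is $\mu_\lambda$, conjugated by $U$. Theorem 2 therefore gives
$$F_{\rm opt}=\sum_\lambda P(\lambda)F_*(\mu_\lambda),$$
and it suffices to prove (6) for each $F_*(\mu_\lambda)$.

The matrix $L_\lambda$ has $\ell=md-m(m+1)/2$ entries below the diagonal, and $\ell+\sum_ia_i=N$. Represent its $i$-th diagonal entry as the norm of $a_i$ standard complex Gaussians. Then $L_\lambda$ is a homogeneous, norm-preserving, $1$-Lipschitz function of a standard Gaussian vector in $\mathbb C^N$. In particular, $\tau$ is independent of $W/\tau$, and $\mathbb E\tau^k=(N)_k$.

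*The upper bound.* Let $c_i=\mathbb E[(L_\lambda)_{ii}]$. Choose $s_i\propto c_i^2$ for $i\le m$, and $s_i=0$ otherwise. The trace norm dominates the sum of the diagonal entries, so Jensen's inequality gives
$$NF_*(\mu_\lambda)\ge\Big(\sum_{i\le m}\sqrt{s_i}\,c_i\Big)^2=\sum_{i\le m}c_i^2 .$$

We use the classical estimate $c_i^2\ge a_i-\frac14$. To check it, let $g(a)=\Gamma(a+\frac12)^2/\big(\Gamma(a)^2(a-\frac14)\big)$ for $a\ge1$. Then $g(a)\to1$ as $a\to\infty$, and
$$\frac{g(a+1)}{g(a)}=1-\frac1{16a^2(a+3/4)}<1 .$$
Hence $g\ge1$. It follows that $NF_*(\mu_\lambda)\ge N-\ell-m/4$, which is the upper bound in (6).

*The lower bound.* Put $b_i=\lambda_i+r$ for $1\le i\le d$, so that $b_1\ge\dots\ge b_d\ge r$. The rows of $L_\lambda$ are independent, and $W_{ii}$ is Gamma distributed with shape $b_i$.

On the support of row $i$, every later row consists of standard Gaussians. Conditionally on row $i$, for $j>i$ we can therefore write
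$$W_{ji}=\sqrt{W_{ii}}\,\xi,\qquad W_{jj}=|\xi|^2+\zeta,$$
where $\xi$ is a standard complex Gaussian and $\zeta$ is independent of $\xi$ with mean $b_j-1$. For $i<j$, this gives
$$\mathbb EW_{ij}=0,\qquad\mathbb E|W_{ij}|^2=b_i,\qquad\mathbb E\big[|W_{ij}|^2(W_{ii}+W_{jj})\big]=b_i(b_i+b_j+2).$$
For $i<j<l$, averaging over row $l$ gives $\mathbb E[W_{ij}W_{jl}W_{li}]=\mathbb E|W_{ij}|^2=b_i$.

Let $H(W)$ be the Hermitian matrix with zero diagonal and off-diagonal entries $W_{ij}/b_{\min(i,j)}$. Put $Q=d(d-1)$. Then $\mathbb EH(W)=0$, and the moments above yield
$$\begin{aligned}
\mathbb E\operatorname{Tr}[H(W)W]&=Q,\\
\operatorname{Tr}\big[\mathbb E[H(W)^2]\ \mathbb EW\big]&=\sum_{i<j}\frac{b_i+b_j}{b_i}\le Q,\\
\mathbb E\operatorname{Tr}[H(W)^2W]&=\sum_{i<j}\frac{b_i+b_j+2}{b_i}+\sum_{i<j<l}\Big(\frac2{b_i}+\frac4{b_j}\Big)\le Q\Big(1+\frac{d-1}r\Big).
\end{aligned}$$

Draw $\rho,\rho'$ independently from $\mu_\lambda$ and set $K=H(\rho)-H(\rho')$. Dividing by the moments of $\tau$, we find
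$$\mathbb E\operatorname{Tr}[K(\rho-\rho')]=\frac{2Q}{N(N+1)},\qquad \mathbb E\operatorname{Tr}[K^2\rho]\le\frac{Q\,(2+(d-1)/r)}{N^2(N+1)}. \tag{15}$$

By Uhlmann's theorem [16], the two states have purifications $\phi,\phi'$ with overlap $c=\sqrt{F(\rho,\rho')}$. We have
$$\operatorname{Tr}[K(\rho-\rho')]=\operatorname{Re}\langle\phi-c\phi'|K|\phi\rangle-\operatorname{Re}\langle\phi'-c\phi|K|\phi'\rangle .$$
Both $\phi-c\phi'$ and $\phi'-c\phi$ have squared norm $1-F(\rho,\rho')$. The Cauchy–Schwarz inequality and the symmetry between $\rho$ and $\rho'$ give
$$\big(\mathbb E\operatorname{Tr}[K(\rho-\rho')]\big)^2\le4\,(1-x_{\rm pair})\ \mathbb E\operatorname{Tr}[K^2\rho].$$
Inserting (15), we obtain
$$1-x_{\rm pair}\ge\frac{Qr}{(2r+d-1)(N+1)}.$$
The arithmetic–geometric mean inequality gives $B_d(x)\le(1+x)/2$. Theorem 1 now yields $1-F_*(\mu_\lambda)\ge(1-x_{\rm pair})/2$, which is the lower bound in (6). ∎

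### D. Detailed proofs of the corollaries

*Proof of Corollary 1.* Fidelity is concave in each argument [16], so $x_{\rm pair}\le x_{\rm mean}\le F_*$. Hölder's inequality gives
$$\|\sqrt\rho\sqrt{\rho'}\|_1\le\|\rho^{1/4}\|_4\ \|\rho^{1/4}\rho'^{1/4}\|_2\ \|\rho'^{1/4}\|_4 .$$
Thus $F(\rho,\rho')\le\operatorname{Tr}\sqrt\rho\sqrt{\rho'}$, and $x_{\rm pair}\le x_{\rm root}$.

For the commuting estimator $\sigma=(\mathbb E\sqrt\rho)^2/x_{\rm root}$ of [3],
$$F_*\ge\mathbb E\big[(\operatorname{Tr}\sqrt\rho\sqrt\sigma)^2\big]\ge\big(\mathbb E\operatorname{Tr}\sqrt\rho\sqrt\sigma\big)^2=x_{\rm root}.$$
Theorem 1 and the monotonicity of $B_d$ now give $x\le F_*\le B_d(x)$ in all three cases. The number $q=B_d(x)$ solves $x=q^2+(1-q)^2/(d-1)$, so $q\le\sqrt x$.

For sharpness, take the states of an orthonormal basis with probabilities $q,\frac{1-q}{d-1},\dots,\frac{1-q}{d-1}$, where $q\ge1/d$. Then $F_*=q$, and all three choices of $x$ equal $q^2+(1-q)^2/(d-1)$. ∎

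*Proof of Corollary 2.* Define $R_\lambda(\sigma)$ using $F^\gamma$ and the mixed prior. As in (12), it is a positive combination, over $r$, of the operators in Lemma 2 with $\Psi=\|\cdot\|_1^{2\gamma}$. For diagonal nonincreasing $\sigma$, the same vector $v_\lambda$ maximizes each of their quadratic forms. Hence (13) still holds, and (5) attains (11). ∎

*Proof of Corollary 3.* The function $B_d$ is concave and fixes both endpoints of its domain, so $B_d(x)\ge x$. With $p(\rho)=\sqrt{1-\operatorname{Tr}\rho^2}$,
$$1-x_{\rm KF}=\big(\mathbb E\operatorname{Tr}\rho^2-\operatorname{Tr}\hat\rho^2\big)+\operatorname{Var}p .$$
Under $\mu_\lambda$, we have $\sum_ib_i=N$, and the first term equals
$$\frac{\sum_ib_i(b_i+1)+2\sum_{i<j}b_i}{N(N+1)}-\frac{\sum_ib_i^2}{N^2}\le\frac{2d-1}N .$$

For the second term, regard $\eta=\sqrt\tau\,p(\rho)$ as a function of $L_\lambda$, and put $\kappa=\operatorname{Tr}\rho^2$. Differentiating $\eta^2=\tau-\operatorname{Tr}W^2/\tau$ gives
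$$\|\nabla\eta^2\|^2=4\tau\operatorname{Tr}\big[\rho\,((1+\kappa)I-2\rho)^2\big]\le4\tau(1-\kappa^2).$$
Here we used $\operatorname{Tr}\rho^3\le\kappa^{3/2}\le\kappa(1+\kappa)/2$. Thus $\|\nabla\eta\|^2\le1+\kappa\le2$ wherever $\eta>0$, and $\eta$ is $\sqrt2$-Lipschitz.

By the Gaussian Poincaré inequality, a $\sqrt2$-Lipschitz function of a standard complex Gaussian vector has variance at most one. Independence of $\tau$ and $\rho$ gives $N\operatorname{Var}p\le\operatorname{Var}\eta\le1$. Adding the two terms proves $1-x_{\rm KF}\le2d/N$. ∎

## V. Geometric interpretation

The bound (1) places all states on a sphere, using the Bloch vector and one extra coordinate $\sqrt{1-\operatorname{Tr}\rho^2}$. Theorem 1 replaces that coordinate by the vector $\sqrt2\,\Lambda^2C_\rho$, which has the same length. For a qubit, this vector lies in a one-dimensional space, and (1) is exact. In higher dimensions, its direction carries the information that (1) discards.

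In Theorem 2, a rank-one measurement effect is a vector $v$ in an irreducible representation. For an eigenvector of $A$, the nonnegativity of (9) says that applying raising operators cannot lower the fidelity on a suitable weighted average. An optimal effect can therefore be raised until it reaches the highest weight. Testing an extremal vector against its images under the Lie algebra is a device also used in Wehrl-type problems for coherent states. The additional ingredient here is the choice of weights $s_is_j/(s_i-s_j)$, which converts that test into the correlation inequality of [14].

## VI. Conclusion

We have found the exact optimal average Uhlmann fidelity of tomography for every induced prior, dimension and number of copies, together with closed-form bounds of the correct order. For arbitrary distributions, we have given a bound that is never weaker than that of Kueng and Ferrie and is always within a factor of two of the optimal infidelity.

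Formula (4) still contains a Gaussian expectation and a concave maximization, which we have evaluated in closed form only for pure states and qubits. The proof of Lemma 2 also relies on the Gaussian structure of induced measures. We leave open the exact optimal fidelity for the Bures and arcsine priors of [1] when $d\ge3$.
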